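\documentclass{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}

\spnewtheorem*{Proof}{Proof}{\itshape}{\rmfamily}
\renewenvironment{proof}{\begin{Proof}}{\qed\end{Proof}}

\begin{document}
\title{Finding Paths between Lattice Colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The proper $k$-colourings of the lattice $\Z^d$ have the generalised pivot property if there is a constant $N$ such that any two of them that agree outside a box can be transformed into each other, within that box, by steps that each recolour a cube of side at most $N$. Alon, Brice\~no, Chandgotia, Magazinov and Spinka asked for which $k$ and $d$ this property holds; no case of failure was known.
We settle their problem by showing that it holds if and only if $k\leq 3$ or $k\geq d+2$.
The same method applies to two more of their questions. We show that Kempe moves do not always connect the colourings of a box when $4\leq k\leq\lfloor 3d/2\rfloor+1$. We also show that, when $4\leq k\leq d+1$, every number between zero and the entropy of the $k$-colourings of $\Z^d$ is the entropy of some boundary condition.
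\end{abstract}

\section{Introduction}\label{sec:intro}

Proper colourings of the lattice $\Z^d$ are studied in combinatorics, in symbolic dynamics and, as the ground states of the antiferromagnetic Potts model, in statistical physics. Throughout this paper $d\geq 2$ and $k\geq 2$, and a \emph{$k$-colouring} is a map from the vertices of a graph to $\Z_k$ that gives different values to adjacent vertices. Let $B_n=\{1,\ldots,n\}^d$. For a $k$-colouring $\alpha$ of $\Z^d$, let $\Omega_n(\alpha)$ be the set of $k$-colourings of $\Z^d$ that agree with $\alpha$ outside $B_n$. Thus $\alpha$ acts as a boundary condition for the box.

We turn $\Omega_n(\alpha)$ into a reconfiguration graph by choosing a set of moves. An \emph{$N$-move} passes between two colourings that differ only within a translate of $B_N$. The $k$-colourings of $\Z^d$ have the \emph{generalised (boundary) pivot property} if there is an $N$ such that, for all $\alpha$ and $n$, the set $\Omega_n(\alpha)$ is connected by $N$-moves. Our main subject is the following problem of Alon, Brice\~no, Chandgotia, Magazinov and Spinka~\cite[Question~5.3]{ABCMS21}.

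\medskip
\noindent
\textit{Question}\,: For which $k$ and $d$ do the $k$-colourings of $\Z^d$ have the generalised pivot property?

\subsection{General Motivation}

A standard way to sample from $\Omega_n(\alpha)$ is to run a Markov chain that repeatedly resamples a small block of vertices. Before one can ask how fast such a chain mixes, one must know that it is irreducible. The generalised pivot property says that one block size gives an irreducible chain for all boxes and all boundary conditions. The same issue arises for chains that interchange two colours on a connected set, as the algorithm of Wang, Swendsen and Koteck\'y~\cite{WSK89} does.

The property is known to hold for $k=3$, where colourings can be encoded by integer heights, and for $k\geq d+2$, where every boundary colouring of a large box can be extended to its interior~\cite{ABCMS21}. Neither fact is available when $4\leq k\leq d+1$. In this range there are \emph{frozen} colourings, which cannot be changed on any finite set. But these are not counterexamples: if $\alpha$ is frozen, then $\Omega_n(\alpha)$ has a single element. What is needed is a colouring that can be changed, though only on a large set.

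\subsection{Our Results}

Our first result, proved in Section~\ref{s-block}, answers the question above for all $k$ and $d$.

\begin{theorem}\label{t-block}
The $k$-colourings of $\Z^d$ have the generalised pivot property if and only if $k\leq 3$ or $k\geq d+2$.

Moreover, if $4\leq k\leq d+1$ and $n\geq k-1$, then there is a $k$-colouring $\alpha$ with $|\Omega_n(\alpha)|\geq 2$ and the following property. If a $k$-colouring differs from $\alpha$ on a finite non-empty set $D$, then $D$ lies in no translate of $B_{n-1}$, and $\alpha$ uses all $k$ colours on $D$.
\end{theorem}

So the failure is as severe as it could be: no cube smaller than the box is large enough.

A \emph{Kempe chain} is a component of the subgraph induced by the vertices that have one of two given colours, and a \emph{Kempe move} interchanges these colours on one chain. Alon et al.\ also asked for which $k$ and $d$ every set $\Omega_n(\alpha)$ is connected by Kempe moves, and again knew of no case of failure~\cite[Question~5.4]{ABCMS21}. The colouring of Theorem~\ref{t-block} has no finite Kempe chain, so it stays isolated even if we allow both kinds of move. In Section~\ref{s-kempe} we show that Kempe moves alone fail for a wider range of~$k$.

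\begin{theorem}\label{t-kempe}
There exist $n$ and a $k$-colouring $\alpha$ of $\Z^d$ such that $|\Omega_n(\alpha)|\geq 2$ and no Kempe chain of $\alpha$ lies in $B_n$ if and only if $4\leq k\leq\lfloor 3d/2\rfloor+1$. In particular, for these values of $k$ the sets $\Omega_n(\alpha)$ are not all connected by Kempe moves.
\end{theorem}

This is only a partial answer to the question on Kempe moves: we do not decide connectivity for $\lfloor 3d/2\rfloor+2\leq k\leq 2d$.

Our third result concerns the size of $\Omega_n(\alpha)$. Let $Z_n$ be the number of $k$-colourings of the graph $B_n$, and write
\[
h=\lim_{n\to\infty}\frac{\log Z_n}{n^d},\qquad h(\alpha)=\lim_{n\to\infty}\frac{\log|\Omega_n(\alpha)|}{n^d}.
\]
The first limit always exists and is the \emph{entropy} of the $k$-colourings of $\Z^d$. If $k\geq d+2$, then $h(\alpha)=h$ for every $\alpha$~\cite{ABCMS21}. For $k\leq d+1$, Alon et al.\ asked whether $h(\alpha)$ takes every value in $[0,h]$~\cite[Question~5.1]{ABCMS21}. This is trivial for $k=2$ and, as they point out, was established for $k=3$ by Sheffield~\cite{Sh05}. We deal with all remaining cases in Section~\ref{s-entropy}.

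\begin{theorem}\label{t-entropy}
Let $4\leq k\leq d+1$. For every $\rho\in[0,1]$ there is a $k$-colouring $\alpha$ of $\Z^d$ for which $h(\alpha)$ exists and equals $\rho h$.
\end{theorem}

\subsection{Related work}

Our method comes from the work of Johnson, Kratsch, Kratsch, Patel and Paulusma~\cite{JKKPP16} on shortest paths between $3$-colourings, which builds on that of Cereceda, van den Heuvel and Johnson~\cite{CHJ11}. They identify the vertices whose colours are fixed, give each vertex a height, and follow rising and falling paths to find out which vertices must move before a given one can. A general $k$-colouring has no such heights. We use $d-2$ of the coordinates to restrict the vertices of a plane to changing their colours by $\pm1$, and then argue with heights in that plane. Since $k>3$, the heights may jump across certain edges, and this is what produces our examples.

The frozen colourings of~\cite[Proposition~2.1]{ABCMS21} are linear functions of the coordinates, and are shown to be frozen by considering an extreme vertex of the set that changes. We borrow both ideas. The counting argument that gives the upper limit in Theorem~\ref{t-kempe} is also from~\cite{ABCMS21}.

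Connectivity by $1$-moves is called the pivot property. It holds for $k=3$ and for $k\geq 2d+2$, and fails for $d=2$ and $k\in\{4,5\}$; see~\cite{ABCMS21,BGMMT21,CM16}. There are other nearest-neighbour models without the generalised pivot property~\cite{CM16}, and Chandgotia~\cite{Ch17} asked for which graphs $H$ the homomorphisms from $\Z^d$ to $H$ have it. Theorem~\ref{t-block} answers this for complete graphs.

Without a boundary condition, all $k$-colourings of a finite bipartite graph are connected by Kempe moves~\cite{Mo07}, so the boundary is essential in Theorem~\ref{t-kempe}. For $k\geq 2d+1$, every $\Omega_n(\alpha)$ is connected by Kempe moves, by the list version of an argument of Las Vergnas and Meyniel~\cite{LM81}; see~\cite{CM24}. For a failure of Kempe moves on a non-bipartite lattice, see Mohar and Salas~\cite{MS10}.

\subsection{Definitions and Terminology}

Two vertices of $\Z^d$ are adjacent if their difference is $\pm e_i$ for a unit vector $e_i$. We write $\pi(v)\in\{0,1\}$ for the parity of the sum of the coordinates of $v$, in any dimension. Note that $\pi$ is a $k$-colouring. A \emph{homomorphism} is a map between graphs that preserves adjacency, and a \emph{height function} is a map to $\Z$ whose values at adjacent vertices differ by exactly~$1$. Integers are reduced modulo $k$ whenever they are used as colours.

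We often use the standard fact that, if $\gamma$ and $\gamma'$ are $k$-colourings of $\Z^i$ and $\Z^j$, then $(u,w)\mapsto\gamma(u)+\gamma'(w)$ is a $k$-colouring of $\Z^{i+j}$. This holds because only one of the two terms changes along each edge.

We need two known results.

\begin{lemma}[{\cite[Section~5.2]{ABCMS21}}]\label{l-known}
If $k=3$, then every $\Omega_n(\alpha)$ is connected by $1$-moves. If $k\geq d+2$, then the $k$-colourings of $\Z^d$ have the generalised pivot property.
\end{lemma}

\begin{lemma}[{\cite[Theorem~4.4]{ABCMS21}}]\label{l-glue}
For every $k\geq 4$ there is a positive integer $K$ with the following property. If $\gamma$ and $\gamma'$ are $k$-colourings of $\Z^2$, and $U,U'\subseteq\Z^2$ are at distance at least $K$, then some $k$-colouring of $\Z^2$ agrees with $\gamma$ on $U$ and with $\gamma'$ on $U'$.
\end{lemma}

\section{No Bounded Block Size for $4\leq k\leq d+1$}\label{s-block}

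In this section we assume that $4\leq k\leq d+1$, except in the final proof. The plan is as follows. In Lemma~\ref{l-plane} we show that, for colourings of a certain form, every finite change yields a \emph{closed} set in a plane. We then choose the heights in this plane, and show in Lemma~\ref{l-closed} that every finite non-empty closed set is large. In Lemma~\ref{l-ladder} we show that a finite change is nevertheless possible.

\subsection{Fixed Vertices}\label{s-fixed}

We write the vertices of $\Z^d$ as $(u,w)$, where $u=(x,y)\in\Z^2$ and $w\in\Z^{d-2}$. The set $\{2,\ldots,k-2\}$ is non-empty and has $k-3\leq d-2$ elements. So we can choose $a_1,\ldots,a_{d-2}$ in this set in such a way that each of its elements occurs at least once. Let
\[
\lambda(w)=a_1w_1+\cdots+a_{d-2}w_{d-2}.
\]

Let $g\colon\Z^2\to\Z$ be a map that is a $k$-colouring when reduced modulo $k$. Then
\begin{equation}\label{eq-alpha}
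\alpha(u,w)=g(u)+\lambda(w)
\end{equation}
is a $k$-colouring of $\Z^d$. A neighbour $u'$ of $u$ in $\Z^2$ is a \emph{higher neighbour} if $g(u')=g(u)+1$, and a \emph{lower neighbour} if $g(u')=g(u)-1$; these are equations in~$\Z$. A set $S\subseteq\Z^2$ is \emph{closed} if, for each $u\in S$, either all higher neighbours of $u$ or all lower neighbours of $u$ belong to $S$.

\begin{lemma}\label{l-plane}
Let $\alpha$ be given by~\eqref{eq-alpha}, and let $\gamma$ be a $k$-colouring that differs from $\alpha$ on a finite non-empty set $D$. Then, for some $w$, the set $S=\{u:(u,w)\in D\}$ is non-empty and closed.
\end{lemma}

\begin{proof}
Choose $w$ such that $S$ is non-empty and, subject to this, $w_1+\cdots+w_{d-2}$ is maximum. Let $u\in S$. For each $i$, the vertex $(u,w+e_i)$ is not in $D$, so its colour under $\gamma$ is $\alpha(u,w)+a_i$. This leaves only two possibilities for the new colour of $(u,w)$, namely $\gamma(u,w)=\alpha(u,w)\pm1$.

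Suppose that the sign is positive, and let $u'$ be a higher neighbour of $u$. Then $\alpha(u',w)=\gamma(u,w)\neq\gamma(u',w)$, and so $u'\in S$. If the sign is negative, the same holds for every lower neighbour of $u$.
\end{proof}

\subsection{Vertex Heights}

Let $L$ be a positive integer. We take the height function $x+y$ and shift it on two quadrants:
\begin{equation}\label{eq-g}
g(x,y)=\begin{cases}
x+y-2,&\text{if $x>L$ and $y\leq 0$;}\\
x+y+2,&\text{if $x<0$ and $y\geq 1$;}\\
x+y,&\text{otherwise.}
\end{cases}
\end{equation}
See Figure~\ref{f-heights}. A step to the right or upwards increases $g$ by $1$, with the following exceptions:
\begin{itemize}
\item the steps from $(L,y)$ to $(L+1,y)$ with $y\leq 0$, and the steps from $(-1,y)$ to $(0,y)$ with $y\geq1$, decrease $g$ by $1$;
\item the steps from $(x,0)$ to $(x,1)$ with $x<0$ or $x>L$ increase $g$ by $3$.
\end{itemize}
As $k\geq 4$, the map $g$ is a $k$-colouring. It is a height function on the graph $G$ obtained from $\Z^2$ by deleting the edges of the second exceptional kind. It also has the symmetry
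\begin{equation}\label{eq-sym}
g(L-x,1-y)=L+1-g(x,y).
\end{equation}

\begin{figure}[t]
\[
\setlength{\arraycolsep}{7pt}
\renewcommand{\arraystretch}{1.25}
\begin{array}{rrrrrrrrrr}
2&3&4&3&4&5&6&7&8&9\\
1&2&3&2&3&4&5&6&7&8\\
0&1&2&\mathbf{1}&\mathbf{2}&\mathbf{3}&\mathbf{4}&5&6&7\\
\cline{1-3}\cline{8-10}
-3&-2&-1&\mathbf{0}&\mathbf{1}&\mathbf{2}&\mathbf{3}&2&3&4\\
-4&-3&-2&-1&0&1&2&1&2&3\\
-5&-4&-3&-2&-1&0&1&0&1&2
\end{array}
\]
\caption{The heights $g$ for $L=3$. The boldface $0$ is at the origin, and the two lines cross the edges on which $g$ jumps by $3$. The two boldface rows can be interchanged.}\label{f-heights}
\end{figure}

\begin{lemma}\label{l-closed}
Let $g$ be given by~\eqref{eq-g}. Every finite non-empty closed set contains a path of $G$ from $(0,0)$ to $(L,1)$.
\end{lemma}

\begin{proof}
Let $S$ be such a set. The higher and lower neighbours of a vertex are its neighbours in $G$, so each component of $G[S]$ is closed. We may therefore assume that $G[S]$ is connected, and it suffices to show that $S$ contains $(0,0)$ and $(L,1)$.

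\begin{claim}
If $S$ contains a vertex with $y\leq0$, then $(L,1)\in S$.
\end{claim}

First suppose that $S$ meets the quadrant $\{x>L,\ y\leq 0\}$. Among the vertices of $S$ in this quadrant, take one with $y$ minimum and, subject to this, $x$ maximum. Its lower neighbour $(x,y-1)$ and its higher neighbour $(x+1,y)$ both lie outside $S$, a contradiction. So $S$ does not meet the quadrant.

Now take a vertex of $S$ with $y$ minimum and, subject to this, $x$ maximum. Then $y\leq0$, and so $x\leq L$. If $x<L$, the same two neighbours give a contradiction. Hence $x=L$.

Any vertex $(L,y)\in S$ with $y\leq 0$ has the lower neighbour $(L+1,y)$, which is not in $S$. So its higher neighbour $(L,y+1)$ is in $S$. Following this rising path, we reach $(L,1)$, and the claim is proved.

\medskip
By~\eqref{eq-sym}, the map $(x,y)\mapsto(L-x,1-y)$ interchanges higher and lower neighbours, and so preserves closed sets. Thus the claim also shows that, if $S$ contains a vertex with $y\geq1$, then $(0,0)\in S$. One of the two statements applies, because $S$ is non-empty, and the conclusion of each is an instance of the hypothesis of the other. Hence $S$ contains both vertices.
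\end{proof}

\subsection{Recolouring a Ladder}

Let $T_0=\{(x,0,\mathbf{0}):0\leq x\leq L\}$ and $T_1=\{(x,1,\mathbf{0}):0\leq x\leq L\}$, where $\mathbf{0}$ is the origin of $\Z^{d-2}$.

\begin{lemma}\label{l-ladder}
Let $\alpha$ be given by~\eqref{eq-alpha} and~\eqref{eq-g}. Let $\beta$ equal $\alpha+1$ on $T_0$, $\alpha-1$ on $T_1$ and $\alpha$ elsewhere. Then $\beta$ is a $k$-colouring.
\end{lemma}

\begin{proof}
On $T_0\cup T_1$ we have $\beta(x,0,\mathbf{0})=x+1$ and $\beta(x,1,\mathbf{0})=x$, so the ends of each edge within this set have different colours.

Let $v\in T_0$, and let $v'\notin T_0\cup T_1$ be adjacent to $v$. If $v'$ lies in the plane $w=\mathbf{0}$, then it is $(x,-1,\mathbf{0})$, $(-1,0,\mathbf{0})$ or $(L+1,0,\mathbf{0})$, and in each case $\alpha(v')=\alpha(v)-1$. Otherwise $\alpha(v')=\alpha(v)\pm a_i$ for some $i$. Neither $-1$ nor $\pm a_i$ is congruent to $1$ modulo $k$, so $\beta(v')\neq\beta(v)$. For $v\in T_1$, the differences are $+1$ and $\pm a_i$, and none of them is congruent to $-1$.
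\end{proof}

\medskip
\noindent
{\it Proof of Theorem~\ref{t-block}.}
A $2$-colouring of $\Z^d$ is determined by the colour of one vertex, so for $k=2$ each $\Omega_n(\alpha)$ has one element. The cases $k=3$ and $k\geq d+2$ are covered by Lemma~\ref{l-known}.

Let $4\leq k\leq d+1$ and $n\geq k-1$. Put $L=n-1$, and let $\alpha$ be given by~\eqref{eq-alpha} and~\eqref{eq-g}. Suppose that a $k$-colouring differs from $\alpha$ on a finite non-empty set $D$. By Lemmas~\ref{l-plane} and~\ref{l-closed}, there are a $w$ and a path $P$ of $G$ from $(0,0)$ to $(L,1)$ such that $P\times\{w\}\subseteq D$. The first coordinate takes at least $L+1=n$ values on $P$, so $D$ lies in no translate of $B_{n-1}$. Also, $g$ changes by $1$ along each edge of $P$, from $0$ at the start to $L+1$ at the end. So it takes at least $L+2\geq k$ consecutive values on $P$, and $\alpha$ uses all $k$ colours on $D$.

The set $T_0\cup T_1$ lies in a translate of $B_n$. After translating $\alpha$ accordingly, we have $|\Omega_n(\alpha)|\geq2$ by Lemma~\ref{l-ladder}. This proves the second statement. For any $N<n$, no $N$-move leads from $\alpha$ to another colouring. As $n$ can be arbitrarily large, the generalised pivot property fails.
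\qed

\section{Kempe Moves for $4\leq k\leq\lfloor 3d/2\rfloor+1$}\label{s-kempe}

In this section we prove Theorem~\ref{t-kempe}. The change is again an interchange of two rows, this time of length $2$. In the box $B_2$, every vertex has a fixed neighbour in each coordinate direction. This allows a pair of coordinates to account for three colours rather than two.

\begin{lemma}\label{l-kempe}
If $4\leq k\leq\lfloor 3d/2\rfloor+1$, then there is a $k$-colouring $\alpha$ of $\Z^d$ such that $|\Omega_2(\alpha)|\geq2$ and no Kempe chain of $\alpha$ lies in $B_2$.
\end{lemma}

\begin{proof}
Let $m=\min\{\lfloor d/2\rfloor,\lfloor k/2\rfloor-1\}$, so that $1\leq m\leq d-m$. Let $R=\{m+1,\ldots,k-m-1\}$. This is the set of non-zero residues other than $\pm1,\ldots,\pm m$, and it is non-empty.

We check that $|R|=k-1-2m$ is at most $d-m$. If $m=\lfloor d/2\rfloor$, this is our assumption on $k$. Otherwise $m=\lfloor k/2\rfloor-1<\lfloor d/2\rfloor$, so $|R|\leq2\leq d-m$. Hence we can choose $r_1,\ldots,r_{d-m}\in R$ in such a way that each element of $R$ occurs.

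Let $s_i=i$ for $1\leq i\leq m$, and let $s_i=r_i$ for $m<i\leq d-m$. For each $i$, choose a $k$-colouring $H_i$ of $\Z$ with
\[
H_i(0)=r_i,\qquad H_i(1)=0,\qquad H_i(2)=s_i,\qquad H_i(3)=s_i+r_i.
\]
Name the coordinates of $\Z^d$ as $x_1,\ldots,x_{d-m},y_1,\ldots,y_m$, and define the $k$-colouring
\[
\alpha=\sum_{i=1}^{d-m}H_i(x_i)+\sum_{j=1}^{m}j\,y_j .
\]

Let $v\in B_2$ and $\delta\in\Z_k\setminus\{0\}$. We show that the Kempe chain through $v$ with colours $\alpha(v)$ and $\alpha(v)+\delta$ leaves $B_2$. For each $i$, the vertex $v$ has a neighbour outside $B_2$ in the direction of $x_i$, and this neighbour has colour $\alpha(v)+r_i$. This deals with $\delta\in R$.

So let $\delta=\pm j$, where $1\leq j\leq m$. Consider the vertices that have $x_j\in\{1,2\}$, have any value of $y_j$, and agree with $v$ in all other coordinates. On these vertices $\alpha$ equals $j(x_j+y_j)$ plus a constant. Those whose height $x_j+y_j$ is $t$ or $t+1$ form the path
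\[
(1,t),\quad(1,t-1),\quad(2,t-1),\quad(2,t-2),
\]
written in the coordinates $(x_j,y_j)$. For a suitable $t$, this path contains $v$ and has colours $\alpha(v)$ and $\alpha(v)+\delta$. It leaves $B_2$, because $y_j$ takes three values on it.

It remains to find a second member of $\Omega_2(\alpha)$. Let $T$ consist of the four vertices of $B_2$ in which all coordinates other than $x_1$ and $y_1$ equal $1$. Add $1$ to the colours of the two vertices of $T$ with $y_1=1$, and subtract $1$ from the colours of the other two. This interchanges the two rows of $T$, so it creates no conflict within $T$.

A vertex $v\in T$ has one neighbour outside $T$ in the direction of $y_1$. Its colour is $\alpha(v)-1$ if $v$ has $y_1=1$, and $\alpha(v)+1$ otherwise, so it differs from the new colour of $v$. Every other neighbour outside $T$ has colour $\alpha(v)+\delta$ for some $\delta\in R\cup\{\pm2,\ldots,\pm m\}$, and this set contains neither $1$ nor $-1$. So the result is a $k$-colouring.
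\end{proof}

\medskip
\noindent
{\it Proof of Theorem~\ref{t-kempe}.}
Lemma~\ref{l-kempe} gives one direction, and also the last statement. For the other direction, suppose that $|\Omega_n(\alpha)|\geq2$ and that no Kempe chain of $\alpha$ lies in $B_n$. Then $k\neq2$. A vertex that can be recoloured on its own is a Kempe chain. Hence $n\geq2$, and $k\neq3$ by Lemma~\ref{l-known}.

We now count as in~\cite[Proposition~2.4]{ABCMS21}. For each $v\in B_n$ and each colour $c\neq\alpha(v)$, take the first edge of a shortest path with colours $\alpha(v)$ and $c$ from $v$ to the complement of $B_n$. The chosen edges are all distinct: the colours of an edge determine which pair of colours was used, and $v$ is then its end farther from the complement along paths with these colours. There are $d(n+1)n^{d-1}$ edges with an end in $B_n$. So $(k-1)n^d\leq d(n+1)n^{d-1}$, which gives $k-1\leq d+d/n\leq 3d/2$.
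\qed

\section{Boundary Conditions of Every Entropy}\label{s-entropy}

In this section $4\leq k\leq d+1$, and we use the coordinates $(x,y,w)$ and the map $\lambda$ of Section~\ref{s-fixed}. We construct a colouring in which all vertices on one side of a hyperplane are fixed, and which equals $\pi$ on the other side, beyond a layer of bounded width. The first side contributes nothing to $h(\alpha)$ and the second contributes fully. Turning the hyperplane then gives every proportion.

Let $0\leq\theta\leq 90^\circ$, and let
\[
\varphi(x,y,w)=y\cos\theta-x\sin\theta .
\]
We use the same symbol for this function on $\Z^{2+j}$, for any $j\geq0$. It changes by at most $1$ along each edge.

\subsection{Flattening a Linear Colouring}

Lemma~\ref{l-glue} lets us pass from one colouring to another in the plane. Its analogue in $\Z^d$ is false for our values of $k$, because there are frozen colourings. We get round this by treating one coordinate at a time, and using a height function to project onto a plane.

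\begin{lemma}\label{l-flatten}
There are an integer $M$ and a $k$-colouring $\alpha$ of $\Z^d$ such that $\alpha=x+y+\lambda(w)$ wherever $\varphi\leq0$, and $\alpha=\pi$ wherever $\varphi\geq M$.
\end{lemma}

\begin{proof}
Let $K$ be as in Lemma~\ref{l-glue}. For $j=0,\ldots,d-2$ we find a positive integer $M_j$ and a $k$-colouring $\alpha_j$ of $\Z^{2+j}$ that equals $x+y+a_1w_1+\cdots+a_jw_j$ wherever $\varphi\leq0$, and equals $\pi$ wherever $\varphi\geq M_j$. For $j=0$, apply Lemma~\ref{l-glue} to the sets $\{\varphi\leq0\}$ and $\{\varphi\geq K\}$, and put $M_0=K$.

Suppose that $j<d-2$ and that we have $\alpha_j$. For $v\in\Z^{2+j}$, let $\tau(v)$ be the largest integer of parity $\pi(v)$ that is at most $\varphi(v)$. Then $\varphi(v)-2<\tau(v)\leq\varphi(v)$. If $v$ and $v'$ are adjacent, then $\tau(v)-\tau(v')$ is odd and has absolute value less than $3$. So $\tau$ is a height function.

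By Lemma~\ref{l-glue}, there is a $k$-colouring $f$ of $\Z^2$ with
\[
f(t,z)=\begin{cases}
\pi(t)+a_{j+1}z,&\text{if $t\leq M_j+1$;}\\
\pi(t,z),&\text{if $t\geq M_j+1+K$.}
\end{cases}
\]
For $v\in\Z^{2+j}$ and $z\in\Z$, define
\[
\alpha_{j+1}(v,z)=\begin{cases}
\alpha_j(v)+a_{j+1}z,&\text{if $\varphi(v)\leq M_j+1$;}\\
f(\tau(v),z),&\text{if $\varphi(v)\geq M_j$.}
\end{cases}
\]
Where both cases apply, both expressions equal $\pi(v)+a_{j+1}z$. The first expression is a $k$-colouring of $\Z^{3+j}$. So is the second, because $(v,z)\mapsto(\tau(v),z)$ is a homomorphism to $\Z^2$. Every edge has both ends in one of the two regions, so $\alpha_{j+1}$ is a $k$-colouring. It has the required form with $M_{j+1}=M_j+K+3$.
\end{proof}

\begin{lemma}\label{l-half}
Let $\alpha$ be as in Lemma~\ref{l-flatten}. Every $\gamma\in\Omega_n(\alpha)$ agrees with $\alpha$ wherever $\varphi\leq0$.
\end{lemma}

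\begin{proof}
If not, then among the finitely many vertices with $\varphi\leq0$ at which $\gamma$ and $\alpha$ differ, choose $v=(x,y,w)$ to maximise $x-y+w_1+\cdots+w_{d-2}$. The neighbours $(x+1,y,w)$, $(x,y-1,w)$ and $(x,y,w+e_i)$ of $v$ also satisfy $\varphi\leq0$, and so $\gamma$ agrees with $\alpha$ on them. Their colours are $\alpha(v)+1$, $\alpha(v)-1$ and $\alpha(v)+a_i$, which include every colour other than $\alpha(v)$. Hence $\gamma(v)=\alpha(v)$, a contradiction.
\end{proof}

\subsection{Counting Colourings}

The next lemma says that a boundary with two colours costs no entropy. This is known (see Chandgotia and Meyerovitch~\cite{CM21}); we include a proof by reflection.

\begin{lemma}\label{l-flat}
For every $\varepsilon>0$ there is an $m$ such that $\log|\Omega_m(\pi)|\geq(h-\varepsilon)(m+1)^d$.
\end{lemma}

\begin{proof}
Let $s$ and $t$ be positive integers, and let $Q=\{0,\ldots,s\}^d$. At most $2d(s+1)^{d-1}$ vertices lie on the faces of $Q$. So there is a $k$-colouring $\gamma$ of $Q$ with which at least
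\[
A=Z_{s+1}\,k^{-2d(s+1)^{d-1}}
\]
colourings of $Q$ agree on these faces. Note that $s^{-d}\log A\to h$ as $s\to\infty$. By permuting the colours, we may assume that $\gamma(0)=0$ and $\gamma(e_1)=1$.

Define $\sigma\colon Q\to Q$ by $\sigma(0)=e_1$ and, for $z\neq0$, by $\sigma(z)=z-e_i$, where $i$ is the least index with $z_i>0$. Then $\sigma(z)$ is adjacent to $z$. Moreover, $\sigma$ is a homomorphism. To see this, consider an edge from $z$ to $z+e_j$. If $z=0$ or $j<i$, then $\sigma(z+e_j)=z$. Otherwise $\sigma(z+e_j)=\sigma(z)+e_j$.

Let $F\colon\Z^d\to Q$ be the homomorphism that replaces each coordinate by its distance to the nearest multiple of $2s$. Let $C=\{0,\ldots,ts\}^d$. For $v\in\Z^d$, let $p(v)$ be the vertex of $C$ nearest to $v$, let $r(v)$ be their distance, and put
\[
\psi(v)=\sigma^{r(v)}\bigl(F(p(v))\bigr).
\]
Along each edge of $\Z^d$, either $p$ moves to an adjacent vertex and $r$ is unchanged, or $p$ is unchanged and $r$ changes by $1$. So $\psi$ is a homomorphism, and $\gamma\circ\psi$ is a $k$-colouring of $\Z^d$. As $\psi(0)=0$, the map $\psi$ preserves parity. If $r(v)\geq ds$, then $\psi(v)\in\{0,e_1\}$, and hence $\gamma(\psi(v))=\pi(v)$.

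The cube $C$ is the union of $t^d$ cells of the form $sz+Q$, each of which is mapped isomorphically onto $Q$ by $\psi$. In each cell independently, we can replace $\gamma$ by any colouring of $Q$ that agrees with it on the faces. This gives at least $A^{t^d}$ colourings of $\Z^d$, all equal to $\pi$ outside one cube of side $m=ts+2ds+1$. After translating, and interchanging the colours $0$ and $1$ if necessary, we obtain $\log|\Omega_m(\pi)|\geq t^d\log A$. The lemma follows by taking first $s$ and then $t$ large.
\end{proof}

\medskip
\noindent
{\it Proof of Theorem~\ref{t-entropy}.}
The area of the set $\{(x,y)\in[0,1]^2:y\cos\theta>x\sin\theta\}$ depends continuously on $\theta$. It is $1$ for $\theta=0$ and $0$ for $\theta=90^\circ$. Choose $\theta$ so that it equals $\rho$, and let $\alpha$ and $M$ be given by Lemma~\ref{l-flatten}.

For the upper bound, fix $m$ and partition $\Z^d$ into translates of $B_m$. As $n\to\infty$, the number of these that meet $B_n\cap\{\varphi>0\}$ is $(\rho+o(1))n^d/m^d$. By Lemma~\ref{l-half}, a member of $\Omega_n(\alpha)$ is determined by its restrictions to these translates. Hence
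\[
\limsup_{n\to\infty}\frac{\log|\Omega_n(\alpha)|}{n^d}\leq\rho\,\frac{\log Z_m}{m^d},
\]
and the right-hand side tends to $\rho h$ as $m\to\infty$.

For the lower bound, let $\varepsilon>0$ and take $m$ from Lemma~\ref{l-flat}. The cubes $(m+1)z+B_m$, for $z\in\Z^d$, are disjoint, and no edge joins two of them. Consider those that lie in $B_n$ and that, together with their neighbours, lie in $\{\varphi\geq M\}$. There are $(\rho+o(1))n^d/(m+1)^d$ of them. On and around each one we have $\alpha=\pi$, so each can be coloured in $|\Omega_m(\pi)|$ ways, independently of the others. Hence
\[
\liminf_{n\to\infty}\frac{\log|\Omega_n(\alpha)|}{n^d}\geq\rho\,(h-\varepsilon).
\]
As $\varepsilon$ was arbitrary, $h(\alpha)=\rho h$.
\qed

\section{Conclusions}\label{sec:concl}

We determined all $k$ and $d$ for which the $k$-colourings of $\Z^d$ have the generalised pivot property: it fails exactly when $4\leq k\leq d+1$. For the same values, we showed that boundary conditions realise every entropy from $0$ to $h$. This settles Questions~5.3 and~5.1 of~\cite{ABCMS21}.

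For Kempe moves we found the exact range in which a colouring of a box can be isolated without being the only one. Together with the known results for $k\leq3$ and $k\geq2d+1$, this decides connectivity for $d=2$, where it fails only for $k=4$. For $d\geq3$ and $\lfloor 3d/2\rfloor+2\leq k\leq2d$, it remains open whether Kempe moves always connect $\Omega_n(\alpha)$.

\end{document}
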